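\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\Up}{\Upsilon}
\newcommand{\ord}{\operatorname{ord}}

\title[Iwasawa invariants of non-ordinary Mazur--Tate elements]{An elementary computation of the Iwasawa invariants of non-ordinary Mazur--Tate elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

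\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f$ a $p$-non-ordinary newform of weight $k\le p$ and level prime to $p$. Gajek-Leonard and Lei expressed the Iwasawa invariants of the Mazur--Tate elements of $f$ through those of its signed $p$-adic $L$-functions. We give a short proof of their theorem directly from the definitions, with no appeal to the theory of Wach modules, to $p$-adic norm estimates or to twisted cyclotomic polynomials. The argument also treats unequal signed $\mu$-invariants, and it applies to the signed functions that these authors recently constructed in weights $k\le p+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f$ be a normalized cuspidal newform of weight $k\ge2$, level $\Gamma_1(N)$ and nebentype $\epsilon$, where $p\nmid N$. Through a fixed embedding, we view its Fourier coefficients $a_n$ in a finite extension $K$ of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Let $\omega$ be the Teichm\"uller character. For $0\le i\le p-2$ and $0\le j\le k-2$, the Mazur--Tate element $\Theta_{n,j}(f,\omega^i)$ of \cite{MT,MTT} records twisted $L$-values of $f$ at $s=j+1$. It lies in $K[G_n]$, where $G_n$ is the quotient of order $p^n$ of the Galois group of the cyclotomic $\Z_p$-extension of $\Q$.

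Suppose that $\varpi\mid a_p$, and let $\alpha,\beta$ be the roots of $X^2-a_pX+\epsilon(p)p^{k-1}$. The $p$-adic $L$-functions attached to $\alpha$ and $\beta$ were decomposed into bounded power series by Pollack \cite{pollack03} for $a_p=0$, by Sprung \cite{sprung17} for $k=2$, and by Lei, Loeffler and Zerbes \cite{LLZ10} in general. When $p>k-1$, a Wach module basis due to Berger \cite{berger04} singles out an explicit decomposition \cite{LLZ17,BL}, which we recall in \S\ref{S:log}. It involves division by $\alpha-\beta$, so $\alpha\ne\beta$ is understood throughout. We fix $i$, write $L^\sharp$ and $L^\flat$ for the $\omega^i$-components of the resulting signed $p$-adic $L$-functions, and denote their Iwasawa invariants by $\mu^\sharp,\lambda^\sharp$ and $\mu^\flat,\lambda^\flat$. Put
\[
q_n=\left\lfloor\frac{p^n}{p+1}\right\rfloor,\qquad
(\star,\circ)=\begin{cases}(\sharp,\flat)&\text{if $n$ is even,}\\(\flat,\sharp)&\text{if $n$ is odd.}\end{cases}
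\]
Thus $q_0=q_1=0$ and $q_{n+1}=p^n-p^{n-1}+q_{n-1}$.

The invariants of the Mazur--Tate elements are related to the signed invariants in \cite{PW,sprung17} when $k=2$, and in \cite{G} when $a_p=0$. For higher weights and arbitrary positive slope, Gajek-Leonard and Lei obtained the following result \cite[Theorems A and 3.11]{GL1}. Our purpose is to simplify its proof.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
Let $f$ be non-ordinary at $p$, with $p>k-1$ and $\mu^\sharp=\mu^\flat\ne\infty$. Then, for $n\gg0$ and $0\le j\le k-2$,
\[
\mu\big(\Theta_{n,j}(f,\omega^i)\big)=\mu^\star\qquad\text{and}\qquad
\lambda\big(\Theta_{n,j}(f,\omega^i)\big)=(k-1)q_n+\lambda^\star .
\]
\end{lthm}

In the later paper \cite{GL2}, the same authors construct another pair of signed functions, without Wach modules, and prove the same formula for that pair when $k\le p+1$. Both of their proofs write the Mazur--Tate element as a linear combination of the signed functions and reduce the coefficients modulo $\varpi$, and we take this plan from them. They carry it out for all $k-1$ twists at once, modulo a polynomial $\omega_{n,k-1}$ of degree $(k-1)p^n$, and identify the reduced coefficients with products of twisted cyclotomic polynomials, whose invariants come from \cite{G}. For Theorem~\ref{thmA} this requires three further results: a congruence for the logarithmic matrix that rests on Berger's construction \cite[Lemma 2.6]{BL}, a divisibility theorem for the Mellin transform \cite[Theorem 5.4]{LLZ10}, and a comparison of sup-norms under that transform \cite[Proposition 7.2]{LZ}.

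Two observations make all of these inputs unnecessary.
\begin{itemize}
\item \emph{One twist is enough.} The classical congruence between the moments of a modular symbol reduces the theorem to $j=0$ (Lemma~\ref{lem:twist}). The logarithmic matrix is then needed only at the points $\zeta-1$ with $\zeta$ a $p$-power root of unity, where the sequence defining it is eventually constant.
\item \emph{The coefficients need not be identified.} Only their orders of vanishing modulo $\varpi$ matter. These can be read off on the other side of the Mellin transform, which preserves them simply because $\FF[[X]]$ has one ideal of each finite codimension (Lemma~\ref{lem:mellin}).
\end{itemize}
The proof takes from the literature only the definitions of the objects in the statement. It is complete at the end of \S\ref{S:main}.

In \S\ref{S:comp} we give two complements. The first removes the assumption $\mu^\sharp=\mu^\flat$, at the cost of one more induction.

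\begin{lthm}[\S\ref{S:unequal}]\label{thmB}
Let $f$ be non-ordinary at $p$, with $p>k-1$ and $L^\sharp L^\flat\neq0$. Put $s=\ord_\varpi(a_p)\in\Z_{>0}\cup\{\infty\}$. For $n\gg0$ and $0\le j\le k-2$, the invariants of $\Theta_{n,j}(f,\omega^i)$ are
\[
(\mu,\lambda)=\begin{cases}
\big(\mu^\star,\ (k-1)q_n+\lambda^\star\big)&\text{if }\mu^\star<\mu^\circ+s,\\
\big(\mu^\circ+s,\ (k-1)q_{n-1}+\lambda^\circ\big)&\text{otherwise.}
\end{cases}
\]
\end{lthm}

This dichotomy is in the spirit of Sprung's modesty algorithm in weight two \cite[\S8]{sprung17} and of its algebraic counterpart in \cite{LLZ17}. The second complement, Theorem~\ref{thm:canonical}, shows that Theorems~\ref{thmA} and~\ref{thmB} also hold for the functions of \cite{GL2} when $k\le p+1$. In particular, it recovers \cite[Theorem B]{GL2}.

\section{Preliminaries}

In this section we only assume $k\le p+1$. From now on $h=k-1$.

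\subsection{Iwasawa invariants}
Let $\Lambda=\cO[[X]]$ and $\omega_n=(1+X)^{p^n}-1$. For a nonzero $F\in\Lambda\otimes K$, let $\mu(F)$ be the integer such that $\varpi^{-\mu(F)}F\in\Lambda\setminus\varpi\Lambda$, and let $\lambda(F)$ be the order of vanishing at $X=0$ of the image of $\varpi^{-\mu(F)}F$ in $\FF[[X]]$. Both invariants of $0$ are $\infty$. We abbreviate
\[
w(F)=(\mu(F),\lambda(F)),
\]
and use the same notation for power series in any other variable.

\begin{lemma}\label{lem:remainder}
Let $F\in\Lambda\otimes K$ satisfy $\lambda(F)<p^n$. If $G\in K[X]$ has degree $<p^n$ and agrees with $F$ at the zeros of $\omega_n$, then $w(G)=w(F)$.
\end{lemma}
\begin{proof}
After scaling, $\mu(F)=0$. As $\omega_n$ has $p^n$ distinct zeros, $G$ is the remainder in the Weierstrass division of $F$ by $\omega_n$. Hence $G\in\cO[X]$ and $G\equiv F \bmod(\varpi,X^{p^n})$.
\end{proof}

\subsection{Mazur--Tate elements and $p$-adic $L$-functions}
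Fix a topological generator $\gamma$ of $\varprojlim G_n$, and let $u\in1+p\Z_p$ be its image under the cyclotomic character. Setting $\gamma=1+X$, we regard the elements of $K[G_n]$ as polynomials of degree $<p^n$. This defines their Iwasawa invariants.

Let $\xi$ be the modular symbol of $f$ of sign $(-1)^i$, divided by a cohomological period \cite[\S2.2]{PW}. All we need to know is that its values are homogeneous polynomials of degree $k-2$ in $\cO[S,T]$. Written out, \cite[Definitions 2.1 and 2.2]{GL1} read as follows.

\begin{definition}
For $0<a<p^{n+1}$ prime to $p$, let $m(a)\in\{0,\dots,p^n-1\}$ be given by $a\equiv\omega(a)u^{m(a)}\bmod p^{n+1}$. Put $P_a=\xi(\{\infty\}-\{-a/p^{n+1}\})$ and expand
\begin{equation}\label{eq:moments}
P_a(p^{n+1}S,\,aS+T)=\sum_{j=0}^{k-2}\binom{k-2}{j}c_{a,j}\,S^jT^{k-2-j}.
\end{equation}
The \textbf{Mazur--Tate elements} are
\[
\Theta_{n,j}=\Theta_{n,j}(f,\omega^i)=\sum_a\omega(a)^{i-j}c_{a,j}(1+X)^{m(a)},\qquad \Theta_n=\Theta_{n,0}.
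\]
\end{definition}

The congruence in the next proof is the simplest of those underlying the construction of $p$-adic $L$-functions in \cite{AV,visik,MTT}.

\begin{lemma}\label{lem:twist}
If $\mu(\Theta_n)\le n$, then $w(\Theta_{n,j})=w(\Theta_n)$ for $0\le j\le k-2$.
\end{lemma}
\begin{proof}
Modulo $p^{n+1}$, the left side of \eqref{eq:moments} is $P_a(0,1)(aS+T)^{k-2}$. The binomial coefficients are units, so $c_{a,j}\equiv a^jc_{a,0}\bmod p^{n+1}$. Therefore
\[
\Theta_{n,j}(X)\equiv\Theta_n\big(u^j(1+X)-1\big)\mod p^{n+1}\cO[X].
\]
Now divide by $\varpi^{\mu(\Theta_n)}$ and reduce modulo $\varpi$, using $u\equiv1\bmod\varpi$.
\end{proof}

When $f$ is non-ordinary, \cite{AV,visik,MTT} attach a $p$-adic $L$-function to each $\Up\in\{\alpha,\beta\}$. Its $\omega^i$-component $L_\Up$ is a power series converging on the open unit disc. Of its defining interpolation property we use only the case $j=0$: for $n\ge1$ and every zero $x$ of $\omega_n$,
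\begin{equation}\label{eq:interp}
\Up^{n+1}L_\Up(x)=\Theta_n(x)+\Up^{-1}\Theta_n'(x),
\qquad\text{where }\ \Theta_n'=-\epsilon(p)p^{k-2}\frac{\omega_n}{\omega_{n-1}}\Theta_{n-1}.
\end{equation}

\subsection{The Mellin transform}
Let $\vp$ and $\gamma$ act on $\cO[[\pi]]$ by the substitutions $1+\pi\mapsto(1+\pi)^p$ and $1+\pi\mapsto(1+\pi)^u$. The Mellin transform $\fM:\Lambda\to\cO[[\pi]]$ is the continuous $\cO$-linear map sending $(1+X)^t$ to $(1+\pi)^{u^t}$ for $t\in\Z_p$. Thus $\fM(F)=(1+\pi)\vp(\fm(F))$, where $\fm:\Lambda\to\cO[[\pi]]$ is the continuous $\cO$-linear map given by
\[
\fm\big((1+X)^t\big)=(1+\pi)^{\kappa(t)},\qquad\kappa(t)=\frac{u^t-1}{p}.
\]

The statement of the following lemma is known. It is deduced from \cite{LLZ10,LZ} in \cite[Theorem 2.1 and Proposition 2.2]{LLZ17}, and results of this kind for $\Gamma$-transforms go back to Kida \cite{kida} and Childress \cite{childress}. We give a direct proof.

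\begin{lemma}\label{lem:mellin}
The map $\fm$ is bijective, carries $\omega_n\Lambda$ onto $\vp^n(\pi)\cO[[\pi]]$, and preserves $w$.
\end{lemma}
\begin{proof}
Since $\ord_p(\kappa(t)-\kappa(t'))=\ord_p(t-t')$, the function $\kappa$ permutes $\Z/p^n\Z$. So $\fm$ induces an isomorphism $\Lambda/(\omega_n)\to\cO[[\pi]]/(\vp^n(\pi))$, matching the basis of powers of $1+X$ with the basis of powers of $1+\pi$. Passing to the limit gives the first two assertions. In particular, $\fm$ preserves $\mu$ and induces a bijection $\FF[[X]]\to\FF[[\pi]]$.

Let $I_d\subset\FF[[X]]$ be the preimage of $\pi^d\FF[[\pi]]$, a closed subspace of codimension $d$. From $\kappa(t+1)=\kappa(1)+u\kappa(t)$ we get
\[
\fm\big((1+X)F\big)=(1+\pi)^{\kappa(1)}\,\gamma(\fm(F)).
\]
As $\pi\mid\gamma(\pi)$, this shows that $I_d$ is stable under multiplication by $1+X$. It is therefore an ideal of codimension $d$, that is, $I_d=X^d\FF[[X]]$. Hence $\fm$ preserves $\lambda$.
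\end{proof}

\section{Mazur--Tate elements in the Fontaine--Laffaille range}\label{S:main}

This section contains the proof of Theorem~\ref{thmA}. The standing hypotheses are:
\begin{itemize}
\item[\textbf{(FL)}] $p>k-1$;
\item[\textbf{(n-ord)}] $\varpi\mid a_p$.
\end{itemize}

\subsection{The signed $p$-adic $L$-functions}\label{S:log}
Put $q=\vp(\pi)/\pi$ and $\delta=p/(q-\pi^{p-1})\in1+\pi\cO[[\pi]]$. Consider the matrix $B$ below and its constant term $B_0$:
\[
B=\begin{bmatrix}a_p\delta^{-h}&\delta^{-h}\\-\epsilon(p)q^h&0\end{bmatrix},\qquad
B_0=\begin{bmatrix}a_p&1\\-\epsilon(p)p^h&0\end{bmatrix}.
\]
Applying $\fm^{-1}$ entry by entry, we set
\[
H_0=I,\qquad H_n=\vp^{n-1}(B)\cdots\vp(B)B,\qquad D_n=\fm^{-1}(H_n)\in M_2(\Lambda).
\]

\begin{definition}\label{def:signed}
Let $C_n$ be the remainder of $D_n$ on division by the multiple $\omega_{n,h}=\prod_{j=0}^{h-1}\omega_n(u^{-j}(1+X)-1)$ of $\omega_n$. The \textbf{logarithmic matrix} $M_{\log}$ is the limit of $B_0^{-n-1}C_n$ on the open unit disc. The \textbf{signed $p$-adic $L$-functions} are the elements $L^\sharp,L^\flat\in\Lambda\otimes K$ such that
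\begin{equation}\label{eq:signed}
L_\Up=\begin{bmatrix}1&\Up^{-1}\end{bmatrix}M_{\log}\begin{bmatrix}L^\sharp\\L^\flat\end{bmatrix}
\qquad\text{for }\Up\in\{\alpha,\beta\}.
\end{equation}
\end{definition}

This is the definition in \cite[\S3.1]{GL1}. In the notation used there, $B=P_f^{-1}$, $B_0=A_f^{-1}$ and $C_n=C_{n,f}$, and the two vectors $\begin{bmatrix}1&\Up^{-1}\end{bmatrix}$ are the rows of $(\alpha-\beta)Q_f^{-1}$. The existence of these objects, for which see \cite{LLZ10} and \cite[\S2]{BL}, is presupposed by the statement of Theorem~\ref{thmA}. Our argument applies to any pair satisfying \eqref{eq:signed}, however it was obtained.

\subsection{Proof of Theorem~\ref{thmA}}
Let $(d_n^\sharp,d_n^\flat)$ be the top row of $D_n$, and put
\[
F_n=d_n^\sharp L^\sharp+d_n^\flat L^\flat\in\Lambda\otimes K .
\]
We first prove the case $j=0$ of \cite[Proposition 3.9]{GL1}, using nothing about $B$ beyond its constant term.

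\begin{proposition}\label{prop:values}
For $n\ge1$, we have $\Theta_n(x)=F_n(x)$ at every zero $x$ of $\omega_n$.
\end{proposition}
\begin{proof}
For all $m\ge n$ we have $\vp^m(B)\equiv B_0\bmod\vp^n(\pi)$, and hence $H_m\equiv B_0^{m-n}H_n\bmod\vp^n(\pi)$. The entries of $B_0$ lie in $\cO$, so Lemma~\ref{lem:mellin} gives $C_m\equiv D_m\equiv B_0^{m-n}D_n\bmod\omega_n$. Consequently
\begin{equation}\label{eq:Mlog}
M_{\log}(x)=B_0^{-n-1}D_n(x).
\end{equation}
The vector $\begin{bmatrix}1&\Up^{-1}\end{bmatrix}$ is a left eigenvector of $B_0$ with eigenvalue $\Up$. Thus \eqref{eq:interp}, \eqref{eq:signed} and \eqref{eq:Mlog} give
\[
\begin{bmatrix}1&\Up^{-1}\end{bmatrix}\begin{bmatrix}\Theta_n(x)\\\Theta'_n(x)\end{bmatrix}
=\begin{bmatrix}1&\Up^{-1}\end{bmatrix}D_n(x)\begin{bmatrix}L^\sharp(x)\\L^\flat(x)\end{bmatrix}.
\]
The row vectors for $\Up=\alpha$ and $\Up=\beta$ are linearly independent, so we may cancel them and compare top entries.
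\end{proof}

\begin{proposition}\label{prop:row}
For $n\ge0$, we have $w(d_n^\star)=(0,hq_n)$ and $d_n^\circ\in\varpi\Lambda$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:mellin}, it suffices to prove the same for the top row $r_n=(r_n^\sharp,r_n^\flat)$ of $H_n$. Put $\eta_n=\epsilon(p)\vp^{n-1}(q)^h$, and write $\sim$ for equality up to multiplication by a unit power series. For $n\geq1$, the bottom row of $H_n=\vp^{n-1}(B)H_{n-1}$ is $-\eta_nr_{n-1}$. Therefore
\begin{equation}\label{eq:rec}
r_0=(1,0),\qquad r_1\sim(a_p,1),\qquad r_{n+1}\sim a_pr_n-\eta_nr_{n-1}.
\end{equation}
Since $\vp(\pi)\equiv\pi^p\bmod\varpi$, we also have
\begin{equation}\label{eq:eta}
w(\eta_n)=\big(0,\,h(p^n-p^{n-1})\big).
\end{equation}
Modulo $\varpi$, the recursion thus reads $r_0=(1,0)$, $r_1\sim(0,1)$ and $r_{n+1}\sim\pi^{h(p^n-p^{n-1})}r_{n-1}$. The claim follows from $q_{n+1}=p^n-p^{n-1}+q_{n-1}$.
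\end{proof}

\begin{theorem}\label{thm:main}
Assume \textbf{\textup{(FL)}}, \textbf{\textup{(n-ord)}} and $\mu^\sharp=\mu^\flat\ne\infty$. Then
\[
w(\Theta_{n,j})=\big(\mu^\star,\,hq_n+\lambda^\star\big)\qquad(0\le j\le k-2)
\]
whenever $n\ge\max(1,\mu^\star)$ and $hq_n+\lambda^\star<p^n$. These conditions hold for $n\gg0$.
\end{theorem}
\begin{proof}
Both $\varpi^{-\mu^\star}L^\sharp$ and $\varpi^{-\mu^\star}L^\flat$ lie in $\Lambda$. By Proposition~\ref{prop:row},
\[
\varpi^{-\mu^\star}F_n\equiv d_n^\star\cdot\varpi^{-\mu^\star}L^\star\mod\varpi\Lambda,
\]
and so $w(F_n)=(\mu^\star,hq_n+\lambda^\star)$. Proposition~\ref{prop:values} and Lemma~\ref{lem:remainder} give $w(\Theta_n)=w(F_n)$, and Lemma~\ref{lem:twist} gives $w(\Theta_{n,j})=w(\Theta_n)$. Finally, $h\le p$ implies $p^n-hq_n\ge p^n/(p+1)$, which tends to infinity.
\end{proof}

\begin{remark}
In \cite[Definition 3.2]{LLZ17}, the logarithmic matrix is introduced without a limit, as $\fm^{-1}(B_0^{-1}M)$. Here $M$ is a matrix of analytic functions on the open unit disc with $M(0)=I$ and $M=B_0^{-1}\vp(M)B$, and $\fm$ is extended by continuity. Iterating,
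\[
B_0^{-1}M=B_0^{-n-1}\vp^n(M)H_n\equiv B_0^{-n-1}H_n\mod\vp^n(\pi).
\]
This gives \eqref{eq:Mlog} again, so our proof works equally well with that definition.

We never use the finer congruence $M\equiv I\bmod\pi^{h}$, from which the congruence modulo $\omega_{n,h}$ is derived in \cite{LLZ17}. Taken literally, it would force $B\equiv B_0\bmod\pi^h$, which fails for $k\ge3$ because $q'(0)\neq0$. A scalar factor $(\log(1+\pi)/\pi)^h$ appears to be missing there. This factor equals $1$ at $\pi=0$ and does not affect our argument.
\end{remark}

\section{Unequal $\mu$-invariants and weight $p+1$}\label{S:comp}

Nothing in this section is needed for Theorem~\ref{thmA}.

\subsection{Proof of Theorem~\ref{thmB}}\label{S:unequal}
Order $\Z^2$ lexicographically. It is immediate from the definition that $w$ is then a valuation. In particular, $w(FG)=w(F)+w(G)$, and $w(F+G)=\min(w(F),w(G))$ if $w(F)\ne w(G)$.

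\begin{proposition}\label{prop:other}
Let $n\ge1$. If $a_p=0$, then $d_n^\circ=0$. Otherwise $w(d_n^\circ)=(s,hq_{n-1})$.
\end{proposition}
\begin{proof}
As before, we may replace $d_n^\circ$ by $r_n^\circ$. The case $a_p=0$ and the case $n=1$ are clear from \eqref{eq:rec}. Suppose that $a_p\ne0$ and that the claim holds up to $n$. With $\star$ denoting the sign attached to $n$, the entry to be computed next is
\[
r_{n+1}^\star\sim a_pr_n^\star-\eta_nr_{n-1}^\star .
\]
The first term has valuation $(s,hq_n)$ by Proposition~\ref{prop:row}. The second is zero if $n=1$. For $n\ge2$ it has valuation $(s,h(p^n-p^{n-1})+hq_{n-2})$ by induction, and this is larger because $q_n<p^{n-1}$. Hence $w(r_{n+1}^\star)=(s,hq_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The two summands of $F_n$ satisfy
\[
w(d_n^\star L^\star)=(\mu^\star,\,hq_n+\lambda^\star),\qquad
w(d_n^\circ L^\circ)=(\mu^\circ+s,\,hq_{n-1}+\lambda^\circ),
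\]
except that the second vanishes when $a_p=0$. For $n\gg0$ we have $hq_{n-1}+\lambda^\circ<hq_n+\lambda^\star<p^n$. The two valuations are then distinct, and their minimum $w(F_n)$ is the pair in the statement. We conclude by Proposition~\ref{prop:values} and Lemmas~\ref{lem:remainder} and~\ref{lem:twist}.
\end{proof}

\subsection{The canonical signed $p$-adic $L$-functions}
We now replace \textbf{(FL)} by $k\le p+1$, that is, $h\le p$, and recall the definitions of \cite[\S\S2.2--2.3 and Theorem A]{GL2}. For $n\ge1$, write $Z=(1+X)^{p^{n-1}}$, $v=u^{p^{n-1}}$ and $E_j=\sum_{t=0}^{p-1}(v^{-j}Z)^t$. Let $e_n\in\Q_p[X]$ be the polynomial of degree $<hp^n$ determined by
\begin{equation}\label{eq:en}
e_n\equiv p^{h-1}E_j\mod (Z^p-v^{pj}),\qquad 0\le j<h.
\end{equation}
The signed functions of \cite{GL2} are given by Definition~\ref{def:signed} with $C_n$ replaced by
\[
B_n\cdots B_1,\qquad\text{where }B_m=\begin{bmatrix}a_p&1\\-\epsilon(p)e_m&0\end{bmatrix}\quad(m\ge1).
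\]
The next lemma is contained in \cite[\S2.2]{GL2}, where integrality is proved by comparing sup-norms. The binomial series suffices.

\begin{lemma}\label{lem:en}
We have $e_n\in\Z_p[X]$ and $w(e_n)=(0,h(p^n-p^{n-1}))$.
\end{lemma}
\begin{proof}
Put $y_j=v^{pj}-1\in p^2\Z_p$, and let $R_m(Y)$ be the remainder of $Y^m$ on division by $\prod_{j=0}^{h-1}(Y-y_j)$. Then $R_m=Y^m$ for $m<h$, and the substitution $Y=p^2Y'$ shows that $R_m\in p^{2(m-h+1)}\Z_p[Y]$ for $m\ge h$. Consider
\[
\sum_{t=0}^{p-1}Z^t\sum_{m\ge0}p^{h-1}\binom{-t/p}{m}R_m(Z^p-1).
\]
The coefficients of the $m$-th inner term have $p$-adic valuation at least $|m-h+1|-\ord_p(m!)$. This tends to infinity, and it is non-negative because $\ord_p(m!)\le\max(0,m-p+1)$ and $h\le p$. So the sum is a polynomial in $\Z_p[X]$ of degree $<hp^n$. It satisfies \eqref{eq:en}, since $\sum_m\binom{-t/p}{m}y_j^m=v^{-jt}$. Hence it equals $e_n$.

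The $E_j$ have no common zeros and have unit leading coefficients, and each divides $e_n$ by \eqref{eq:en}. Thus $e_n=U\prod_jE_j$ with $U\in\Z_p[X]$. Now $E_j\equiv X^{p^n-p^{n-1}}\bmod p$, so $p^h$ divides $\prod_jE_j(0)$. As $e_n(0)=p^h$, the constant $U(0)$ is a unit, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:canonical}
For the signed $p$-adic $L$-functions of \cite{GL2}, Theorems~\ref{thmA} and~\ref{thmB} hold with $p>k-1$ weakened to $k\le p+1$.
\end{theorem}
\begin{proof}
Take $D_n=B_n\cdots B_1$. The case $j=0$ of \eqref{eq:en} shows that $B_m\equiv B_0\bmod\omega_n$ for $m>n$. This gives \eqref{eq:Mlog}, and with it Proposition~\ref{prop:values}. The top rows of the $D_n$ satisfy \eqref{eq:rec} with $\eta_n=\epsilon(p)e_n$, and \eqref{eq:eta} holds by Lemma~\ref{lem:en}. This gives Propositions~\ref{prop:row} and~\ref{prop:other}. The deduction of the two theorems from these propositions used only $h\le p$.
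\end{proof}

\begin{thebibliography}{MTT86}

\bibitem[AV75]{AV} Y.~Amice and J.~V\'elu, \emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke}, Ast\'erisque \textbf{24--25} (1975), 119--131.

\bibitem[Ber04]{berger04} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BL21]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Iwasawa theory of elliptic modular forms over imaginary quadratic fields at non-ordinary primes}, Int. Math. Res. Not. IMRN (2021); arXiv:1605.05310.

\bibitem[Chi89]{childress} N.~Childress, \emph{$\lambda$-invariants and $\Gamma$-transforms}, Manuscripta Math. \textbf{64} (1989), 359--375.

\bibitem[Gaj23]{G} R.~Gajek-Leonard, \emph{Iwasawa invariants of modular forms with $a_p=0$}, arXiv:2302.05748.

\bibitem[GL25]{GL1} R.~Gajek-Leonard and A.~Lei, \emph{Mazur--Tate elements of non-ordinary modular forms with Serre weight larger than two}, arXiv:2508.11007.

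\bibitem[GL26]{GL2} R.~Gajek-Leonard and A.~Lei, \emph{A canonical construction of signed $p$-adic $L$-functions for non-ordinary modular forms of weight $\le p+1$}, arXiv:2608.10911.

\bibitem[Kid86]{kida} Y.~Kida, \emph{The $\lambda$-invariants of $p$-adic measures on $\Z_p$ and $1+q\Z_p$}, Sci. Rep. Kanazawa Univ. \textbf{30} (1986), 33--38.

\bibitem[LLZ10]{LLZ10} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010), 475--528.

\bibitem[LLZ17]{LLZ17} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{On the asymptotic growth of Bloch--Kato--Shafarevich--Tate groups of modular forms over cyclotomic extensions}, Canad. J. Math. \textbf{69} (2017), 826--850; cited from arXiv:1510.06441.

\bibitem[LZ13]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and critical slope $p$-adic $L$-functions}, J. Reine Angew. Math. \textbf{679} (2013), 181--206.

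\bibitem[MT87]{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Pol03]{pollack03} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

\bibitem[PW11]{PW} R.~Pollack and T.~Weston, \emph{Mazur--Tate elements of nonordinary modular forms}, Duke Math. J. \textbf{156} (2011), 349--385.

\bibitem[Spr17]{sprung17} F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory \textbf{11} (2017), 885--928; cited from arXiv:1601.00010.

\bibitem[Vis76]{visik} M.~M.~Vi\v{s}ik, \emph{Nonarchimedean measures associated with Dirichlet series}, Mat. Sb. (N.S.) \textbf{99(141)} (1976), 248--260.

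\end{thebibliography}

\end{document}
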